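\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\boldsymbol\Gamma}
\newcommand{\RE}{\mathcal R}
\DeclareMathOperator{\ord}{ord}

\title[Families of vortex relative equilibria]
{A square-root bound on families of relative equilibria in the planar
$N$-vortex problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $N\ge2$ and all positive circulations, we prove that the rotating
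relative equilibria of $N$ planar point vortices form, modulo similarity, a
set of dimension less than $2\sqrt N$. Once the center and the angular
velocity are fixed, any $\lceil\sqrt N\rceil$ vortices determine the others
up to finitely many choices. The relative equilibria made of at most $k+1$
concentric regular $k$-gons are finite in number. None of these results
assumes genericity. The proofs count collisions against poles along a
complex curve of solutions.
\end{abstract}
\maketitle

\section{Introduction}
Let $N\ge2$ point vortices with circulations
$\G=(\Gamma_1,\ldots,\Gamma_N)\in(\R^*)^N$ occupy distinct points
$q_1,\ldots,q_N\in\C$. They form a rotating relative equilibrium, with center
$c\in\C$ and angular velocity $\lambda\in\R^*$, when
\begin{equation}\label{eq:physical}
 \lambda(q_i-c)=\sum_{j\ne i}\Gamma_j\frac{q_i-q_j}{|q_i-q_j|^2},
 \qquad 1\le i\le N.
\end{equation}
Let $\RE_{\G}$ be the set of these labeled configurations modulo
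orientation-preserving similarities. The ratios $(q_j-q_1)/(q_2-q_1)$,
$j\ge3$, identify it with a semialgebraic subset of $\C^{N-2}=\R^{2N-4}$.

The vortex form of Smale's sixth problem asks whether $\RE_{\G}$ is finite
for \emph{all} positive circulations. Xue \cite{Xue} proved finiteness for
generic circulations. For $N\ge3$, the set he excludes contains every vector
with two equal entries, and so the case of identical vortices. Our results
have no excluded set among the positive circulations. The first one needs
only the condition
\begin{equation}\label{eq:subsets}
 L_S:=\sum_{\substack{i,j\in S\\ i<j}}\Gamma_i\Gamma_j\ne0
 \qquad\text{for every }S\subset\{1,\ldots,N\}\text{ with }|S|\ge2,
\end{equation}
which always holds when the circulations have one sign.

\begin{theorem}\label{thm:main}
Let $\G\in(\R^*)^N$ satisfy \eqref{eq:subsets}.
\begin{enumerate}
\item[(a)] We have $\dim\RE_{\G}<2\sqrt N$.
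\item[(b)] Prescribe $\lambda$, $c$, and the positions of any $k\ge\sqrt N$
of the vortices. Then \eqref{eq:physical} has at most $N^{2N}$ solutions.
\end{enumerate}
\end{theorem}

For configurations with enough symmetry we obtain finiteness itself.

\begin{theorem}[Concentric polygons]\label{thm:rings}
Let $k\ge2$ and $1\le n\le k+1$, and let $N=nk$ or $N=nk+1$. For every
$\G\in\R_{>0}^N$, only finitely many classes in $\RE_{\G}$ consist of $n$
concentric regular $k$-gons and, if $N=nk+1$, a vortex at their center.
\end{theorem}

The radii and relative angles of the polygons are unrestricted. In
particular, for all positive circulations, the relative equilibria with a
rotational symmetry of order at least $\sqrt N$ are finite in number.
Positivity cannot be dropped. The circulations $(2,2,2,2,-1)$, placed at
$\pm a$, $\pm\sqrt{-1}\,b$ and $0$, satisfy \eqref{eq:physical} for all
$a,b>0$. This is the vortex version of Roberts' continuum
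\cite{Roberts1999}, and it has $k=n=2$.

The estimate behind Theorem~\ref{thm:main} also applies on the sphere. With
equal weights, the next statement covers the elliptic Fekete points.

\begin{theorem}[The sphere]\label{thm:sphere}
Let $\G\in\R_{>0}^N$. The function
$\sum_{i<j}\Gamma_i\Gamma_j\log|x_i-x_j|$ of distinct points
$x_1,\ldots,x_N\in S^2$ has finitely many critical points with any
$k\ge\sqrt{2N}$ of the $x_i$ prescribed. Its critical set has dimension at
most $2\lceil\sqrt{2N}\rceil$.
\end{theorem}

These results fall short of the full finiteness problem. We do not exclude a
curve in $\RE_{\G}$ for arbitrary positive circulations.

\subsection{Literature review}
Smale posed the finiteness problem for planar Newtonian central
configurations \cite[Problem~6]{Smale}. Albouy and Kaloshin treated five
bodies outside a set of masses of codimension two \cite{AK}. Recent preprints
give finiteness for generic masses and every $N$ \cite{LiuLiu}, and for all
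positive masses when $N=6$ \cite{Tomar}.

For vortices, the algebraic study of stationary configurations goes back to
O'Neil \cite{ONeil1987}. Finiteness for four vortices is due to Hampton and
Moeckel \cite{HM} and to Yu \cite{Yu}. Yu and Zhu proved it for five vortices
of one sign \cite{YuZhu}. For general $N$, Xue's theorem \cite{Xue} holds off
a finite union of quadrics.

For general $N$ and arbitrary positive circulations, the only earlier bound
on the dimension that we know is $\dim\RE_{\G}\le N-2$. It follows from the
pairing of Hessian eigenvalues that also bounds the Morse index
\cite{Palmore,Roberts2018}. Theorem~\ref{thm:main} improves it from $N=8$ on,
and changes its order of growth.

Two concentric polygons, with equal circulations on each, are classified in
\cite{CLP}. Three polygons are studied in \cite{ArefVanBuren,ONeil2007}.
Theorem~\ref{thm:rings} includes three polygons for every $k\ge2$, and lets
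the number of polygons grow with $k$.

\section*{Acknowledgment}
We take the complex equations and the B\'ezout bound from \cite{Xue}. The
study of the ends of a hypothetical curve of solutions follows \cite{HM,AK}.
Lemma~\ref{lem:cluster} is a form of the cluster arguments of
\cite{ONeil1987,Yu,YuZhu}. Zeros are balanced against poles over all ends in
\cite{AK,Tomar}. The step we add is to make this balance quantitative in $N$,
by a double count of the kind familiar from incidence combinatorics.

{\bf AI declaration: } This paper was written by an AI system. Its proofs use
no computer calculation.

\section{A complexification that retains the positions}

Write $z_{ij}=z_i-z_j$ and $w_{ij}=w_i-w_j$. Let $V_{\G}\subset\C^{2N}$ be
the set of solutions of
\begin{equation}\label{eq:complex}
 w_i=\sum_{j\ne i}\frac{\Gamma_j}{z_{ij}},\qquad
 z_i=\sum_{j\ne i}\frac{\Gamma_j}{w_{ij}},\qquad 1\le i\le N,
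\end{equation}
with $z_{ij}w_{ij}\ne0$ for $i\ne j$. The group $\C^*$ acts on it by
$(z,w)\mapsto(tz,t^{-1}w)$. Put
\[
 X_{\G}=V_{\G}\cap\{z_{21}=1\}.
\]
The action gives an isomorphism $V_{\G}\cong X_{\G}\times\C^*$.

\begin{lemma}\label{lem:real}
Let $\G\in(\R^*)^N$. If $q$ satisfies \eqref{eq:physical}, then
\begin{equation}\label{eq:embedding}
 z_i=q_i-c,\qquad w_i=\lambda\overline{z_i}
\end{equation}
defines a point of $V_{\G}$. Moreover, $\dim\RE_{\G}\le\dim_\C X_{\G}$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:physical} reads
$\lambda z_i=\sum_{j\ne i}\Gamma_j/\overline{z_{ij}}$. Its conjugate is the
first equation in \eqref{eq:complex}, and division by $\lambda$ gives the
second.

The map
\[
 \pi(z,w)=\bigl((z_{j1}/z_{21})_{j\ge3},\ (w_{j1}/w_{21})_{j\ge3}\bigr)
\]
is invariant under $\C^*$, so $\pi(V_{\G})=\pi(X_{\G})$. This image lies in a
complex algebraic set of dimension at most $\dim_\C X_{\G}$. It contains
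$(u,\overline u)$ for every $u\in\RE_{\G}$, and a complex linear change of
coordinates takes $(u,\overline u)$ to
$(\operatorname{Re}u,\operatorname{Im}u)$. A semialgebraic set has the same
dimension as its Zariski closure \cite[Section~2.8]{BCR}, which proves the
inequality.
\end{proof}

\section{Clusters and the degree count}

We first show that every collision along a curve produces poles of the
forces. We then count the collisions in two situations: when some positions
are constant, and when the vortices form polygons.

An infinite locally closed algebraic subset of $\C^m$ contains an irreducible
curve. The normalization of the projective closure of this curve is a compact
connected Riemann surface $C$. The coordinates become meromorphic functions
on $C$, not all constant, and they satisfy the defining equations
identically. A polynomial that has no zero on the subset does not vanish
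identically on $C$.

For a meromorphic function $g$ on $C$, let $\ord_pg$ be its order at $p$,
with $\ord_p0=+\infty$. Let $\deg g$ be its number of poles, counted with
multiplicity, so that constants have degree zero. Then
$\deg(g_1-g_2)\le\deg g_1+\deg g_2$. A nonzero meromorphic function has as
many zeros as poles. Hence, with $p\in C$ and integers $l\ge1$,
\begin{align}
 \#\{(p,l):\ord_pg\le-l\}&=\deg g,\label{eq:poles}\\
 \#\{(p,l):\ord_pg\ge l\}&=\deg g\qquad\text{if }g\not\equiv0.
 \label{eq:zeros}
\end{align}

\subsection{The forces in a cluster}

Let $z_1,\ldots,z_N$ be pairwise distinct meromorphic functions on $C$, and
put
\begin{equation}\label{eq:force}
 f_i=\sum_{j\ne i}\frac{\Gamma_j}{z_{ij}}.
\end{equation}
For $p\in C$ and $l\in\Z$, the condition $\ord_pz_{ij}\ge l$ is an
equivalence relation on $\{1,\ldots,N\}$. A \emph{cluster of depth $l$ at
$p$} is an equivalence class with at least two elements.

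\begin{lemma}\label{lem:cluster}
Assume \eqref{eq:subsets}, and let $B$ be a cluster of depth $l$ at $p$.
\begin{enumerate}
\item[(a)] At least two indices $i\in B$ satisfy $\ord_pf_i\le-l$.
\item[(b)] If the circulations are positive, then $\ord_p(f_i-f_j)\le-l$ for
some $i,j\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in B$ let $e_i=\sum_{j\notin B}\Gamma_j/z_{ij}$. Each denominator has
order at most $l-1$, so $\ord_pe_i\ge1-l$. Fix $r\in B$. Combining the terms
$(i,j)$ and $(j,i)$ inside $B$, we get
\begin{align}
 \sum_{i\in B}\Gamma_if_i&=\sum_{i\in B}\Gamma_ie_i,\label{eq:momentum}\\
 \sum_{i\in B}\Gamma_iz_{ir}f_i&=L_B+\sum_{i\in B}\Gamma_iz_{ir}e_i.
 \label{eq:virial}
\end{align}
Since $\ord_pz_{ir}\ge l$, the last sum vanishes at $p$. As $L_B\ne0$, the
left side of \eqref{eq:virial} has order zero. One of its terms therefore has
order at most zero, and for that index $i$ we have $\ord_pf_i\le-l$. If there
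were only one such index, the left side of \eqref{eq:momentum} would have
order at most $-l$. The right side has order at least $1-l$. This proves (a).

For (b), take $i$ as in (a) and write
\[
 \sum_{j\in B}\Gamma_j(f_i-f_j)
 =\Bigl(\sum_{j\in B}\Gamma_j\Bigr)f_i-\sum_{j\in B}\Gamma_je_j.
\]
The coefficient of $f_i$ is nonzero, so the right side has order at most
$-l$. The same then holds for some term on the left.
\end{proof}

\subsection{Counting the clusters at fixed vortices}

A moving vortex must collide with every fixed one. Two moving vortices can
collide with each other only a limited number of times. The collisions with
the fixed vortices are therefore spread over many clusters, and each cluster
contributes poles.

\begin{proposition}\label{prop:count}
Assume \eqref{eq:subsets}. Let $z_1,\ldots,z_N$ be pairwise distinct
meromorphic functions on $C$, at least $k\ge1$ of which are constant. Then
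the functions \eqref{eq:force} satisfy
\begin{equation}\label{eq:growth}
 k^2\sum_i\deg z_i\le(N-1)\sum_i\deg f_i.
\end{equation}
\end{proposition}

\begin{proof}
Let $R$ be a set of $k$ indices $r$ with $z_r$ constant. Put
\[
 D=\sum_i\deg z_i=\sum_{j\notin R}\deg z_j,\qquad D'=\sum_i\deg f_i.
\]
We may assume $D>0$, so that $k\le N-1$. Let $\mathcal C$ be the finite set
of triples $(p,l,B)$ in which $l\ge1$ and $B$ is a cluster of depth $l$ at
$p$ that meets $R$. For distinct $r,r'\in R$, the function $z_{rr'}$ is a
nonzero constant. Thus $B$ contains exactly one element of $R$. Write
$a(B)=|B\setminus R|$.

\smallskip
\emph{Collisions with fixed vortices.}
For $r\in R$ and $j\notin R$, the function $z_{jr}$ is nonzero and has degree
$\deg z_j$. By \eqref{eq:zeros}, exactly $\deg z_j$ triples in $\mathcal C$
have $r,j\in B$. Summing over $r$ and $j$ gives
\begin{equation}\label{eq:first}
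 \sum_{\mathcal C}a(B)=kD.
\end{equation}

\smallskip
\emph{Collisions among the other vortices.}
Let $i,j\notin R$ be distinct. A triple with $i,j\in B$ is determined by
$(p,l)$, and it requires $\ord_pz_{ij}\ge l$. By \eqref{eq:zeros}, there are
at most $\deg z_{ij}\le\deg z_i+\deg z_j$ such triples. Summing over ordered
pairs gives
\begin{equation}\label{eq:second}
 \sum_{\mathcal C}a(B)\bigl(a(B)-1\bigr)\le2(N-k-1)D.
\end{equation}

\smallskip
\emph{Poles of the forces.}
By Lemma~\ref{lem:cluster}(a), each triple has two indices $i\in B$ with
$\ord_pf_i\le-l$. Different clusters with the same $(p,l)$ are disjoint, so
no $(i,p,l)$ arises twice. Hence \eqref{eq:poles} gives
\begin{equation}\label{eq:number}
 2\,\#\mathcal C\le D'.
\end{equation}

\smallskip
Adding \eqref{eq:first} and \eqref{eq:second}, we find
$\sum_{\mathcal C}a(B)^2\le2(N-1)D$. The Cauchy--Schwarz inequality and
\eqref{eq:number} now yield
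\[
 k^2D^2=\Bigl(\sum_{\mathcal C}a(B)\Bigr)^2
 \le\#\mathcal C\sum_{\mathcal C}a(B)^2\le(N-1)DD'.
\]
Division by $D$ proves \eqref{eq:growth}.
\end{proof}

\begin{corollary}\label{cor:fibers}
Assume \eqref{eq:subsets}. If $R,R'\subset\{1,\ldots,N\}$ satisfy
$|R|\,|R'|\ge N$, then every fiber of
\[
 V_{\G}\longrightarrow\C^{|R|+|R'|},\qquad
 (z,w)\longmapsto\bigl((z_r)_{r\in R},\ (w_r)_{r\in R'}\bigr),
\]
has at most $N^{2N}$ points. Consequently, $\dim_\C X_{\G}<2\sqrt N$.
\end{corollary}

\begin{proof}
Suppose a fiber is infinite, and take a curve in it. Put $D=\sum_i\deg z_i$
and $D'=\sum_i\deg w_i$. These numbers are not both zero. By
\eqref{eq:complex}, Proposition~\ref{prop:count} applies to $z$ with $f=w$,
and to $w$ with $f=z$. It gives
\[
 |R|^2D\le(N-1)D',\qquad |R'|^2D'\le(N-1)D.
\]
So $D$ and $D'$ are both positive. Multiplying the inequalities yields
$|R|\,|R'|\le N-1$, a contradiction. Every fiber is therefore finite.

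After clearing denominators, \eqref{eq:complex} consists of $2N$ polynomial
equations of degree at most $N$. A fiber is an open subset of their common
zero set in an affine subspace. Being finite, it consists of isolated points
of that zero set. By B\'ezout's inequality, $m$ polynomials of degree at most
$N$ have at most $N^m$ isolated common zeros on an affine space; see
\cite[Lemma~3.2]{Xue}. This gives the bound $N^{2N}$.

Finally, put $s=\lceil2\sqrt N\rceil$, and choose $|R|=\lceil s/2\rceil$ and
$|R'|=\lfloor s/2\rfloor$. Both numbers are at most
$\lceil\sqrt N\rceil\le N$, and their product is
$\lfloor s^2/4\rfloor\ge N$. A morphism to $\C^s$ with finite fibers has a
source of dimension at most $s$. Since $V_{\G}\cong X_{\G}\times\C^*$, we get
$\dim_\C X_{\G}\le s-1<2\sqrt N$.
\end{proof}

\subsection{Counting the collisions between polygons}

Let $k\ge2$, $\zeta=\exp(2\pi\sqrt{-1}/k)$, and $N=nk$ or $N=nk+1$. Assign to
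$nk$ of the vortices the double labels $(j,m)$, with $1\le j\le n$ and
$m\in\Z/k\Z$. Let $\Pi\subset\C^{2N}$ be the linear space of points of the
form
\begin{equation}\label{eq:polygons}
 z_{(j,m)}=z_*+\zeta^mu_j,\qquad w_{(j,m)}=w_*+\zeta^{-m}v_j,
\end{equation}
where the remaining vortex, if there is one, has coordinates $(z_*,w_*)$.

\begin{proposition}\label{prop:rings}
If the circulations are positive and $n\le k+1$, then $X_{\G}\cap\Pi$ is
finite.
\end{proposition}

\begin{proof}
Suppose otherwise, and take a curve in $X_{\G}\cap\Pi$. No $u_j$ or $v_j$
vanishes identically on it, since the vortices of a polygon are distinct. Put
\[
 \xi_j=u_j/u_1,\qquad \theta=\max_j\deg\xi_j,\qquad
 \theta'=\max_j\deg(v_j/v_1).
\]
With $a\ne b$ running over all the vortices, define
\[
 h(z)=-\sum_{p\in C}\min_{a\ne b}\ord_pz_{ab},\qquad
 h^*(z)=\sum_{p\in C}\max_{a\ne b}\ord_pz_{ab},
\]
and define $h(w)$ and $h^*(w)$ in the same way. Since $\sum_p\ord_pu_1=0$,
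we may replace every $z_{ab}$ by $z_{ab}/u_1$ in these sums.

\smallskip
\emph{The force equations.}
Fix $p$ and let $l=\max_{a\ne b}\ord_pz_{ab}$. There is a cluster of depth
$l$ at $p$. Lemma~\ref{lem:cluster}(b), with $f=w$, gives
$\min_{a\ne b}\ord_pw_{ab}\le-l$. Summing over $p$, we obtain
\begin{equation}\label{eq:dual}
 h^*(z)\le h(w).
\end{equation}

\smallskip
\emph{An upper bound for $h$.}
Each $z_{ab}/u_1$ is a linear combination of $1,\xi_2,\ldots,\xi_n$ with
constant coefficients. Its order at $p$ is therefore at least
$\sum_{j\ge2}\min\{\ord_p\xi_j,0\}$. Hence
\begin{equation}\label{eq:upper}
 h(z)\le\sum_{j\ge2}\deg\xi_j\le(n-1)\theta.
\end{equation}

\smallskip
\emph{A lower bound for $h^*$.}
The nonzero constant $1-\zeta$ is one of the functions $z_{ab}/u_1$. So the
maximum of their orders is nonnegative at every point. For each $j\ge2$, they
also include the $k+1$ functions
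\[
 (1-\zeta)\xi_j,\qquad \xi_j-\zeta^m\quad(m\in\Z/k\Z).
\]
Each of these has $\deg\xi_j$ zeros, and no two have a common zero. Thus
\begin{equation}\label{eq:lower}
 h^*(z)\ge(k+1)\theta.
\end{equation}

\smallskip
The three estimates also hold with $z$ and $w$ exchanged. Together they give
\[
 (k+1)\theta\le(n-1)\theta',\qquad (k+1)\theta'\le(n-1)\theta.
\]
As $n-1\le k$, this forces $\theta=\theta'=0$. All the ratios $z_{ab}/u_1$
are then constant. Since $z_{21}=1$, all the $z_{ab}$ are constant. The first
equation in \eqref{eq:complex} now shows that $w$ is constant, and the second
shows that $z$ is constant. This is impossible on a curve.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rings}]
Theorem~\ref{thm:main}(a) follows from Lemma~\ref{lem:real} and
Corollary~\ref{cor:fibers}. For (b), let $R=R'$ be the set of the $k$
prescribed vortices. With $\lambda$ and $c$ fixed, \eqref{eq:embedding} maps
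the solutions injectively into one fiber of the map in
Corollary~\ref{cor:fibers}. Since $k^2\ge N$, there are at most $N^{2N}$ of
them.

Now consider a relative equilibrium as in Theorem~\ref{thm:rings}. For one of
the finitely many assignments of double labels, the point
\eqref{eq:embedding} lies in $\Pi$. The space $\Pi$ is invariant under
$\C^*$, so the orbit of this point meets $X_{\G}\cap\Pi$. The point of
intersection determines the similarity class through the ratios
$z_{j1}/z_{21}$. Proposition~\ref{prop:rings} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Suppose that infinitely many critical points have the same $x_r$ for
$r\in R$, where $|R|=k\ge\sqrt{2N}$. Fix $N+1$ distinct diameters of the
sphere. Each configuration avoids both endpoints of at least one of them, so
infinitely many avoid the endpoints of the same diameter. Take a
stereographic coordinate in which these endpoints are $0$ and $\infty$. Let
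$z_i$ be the coordinate of $x_i$, and let $y_i=-1/\overline{z_i}$ be that of
$-x_i$. Then
\[
 |x_i-x_j|^2=\frac{4|z_{ij}|^2}{(1+|z_i|^2)(1+|z_j|^2)}.
\]
Put $T=\sum_i\Gamma_i$. Differentiation in $z_i$ gives the first of the
equations
\begin{equation}\label{eq:sphere}
 \sum_{j\ne i}\frac{\Gamma_j}{z_i-z_j}=\frac{T-\Gamma_i}{z_i-y_i},\qquad
 \sum_{j\ne i}\frac{\Gamma_j}{y_i-y_j}=\frac{T-\Gamma_i}{y_i-z_i}.
\end{equation}
The second holds because the antipodal configuration is also critical.

Regard $z$ and $y$ as independent complex variables, with all denominators in
\eqref{eq:sphere} nonzero. There is a curve of solutions on which $z_r$ and
$y_r$ are constant for $r\in R$. The system is symmetric in $z$ and $y$, so
we may assume
\[
 D:=\sum_i\deg z_i\ge\sum_i\deg y_i.
\]
Then $D>0$. By \eqref{eq:sphere}, the functions \eqref{eq:force} satisfy
$\deg f_i=\deg(z_i-y_i)\le\deg z_i+\deg y_i$.
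Proposition~\ref{prop:count} gives $k^2D\le2(N-1)D$, contrary to $k^2\ge2N$.

Finally, take $k=\lceil\sqrt{2N}\rceil$, which is at most $N$. The critical
set is semialgebraic, and its projection to $(S^2)^k$ has finite fibers. Its
dimension is therefore at most $2k$.
\end{proof}

\end{document}
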